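\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage{hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The reflection equation from discrete holomorphicity\\
in loop models with open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Gier, Lee and Rasmussen obtained non-diagonal boundary weights for the dilute $O(n)$ and $C_2^{(1)}$ loop models from a linear boundary condition on a parafermionic observable, and then checked that these weights solve the reflection equation. We give a short proof of their result which treats the two models together and never substitutes the weights into that equation. The boundary condition confines certain complex numbers to fixed lines through the origin, and one part of the reflection equation says just that they stay on such lines. The remaining part follows from a contour sum around half an octagon.
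\end{abstract}

\section{Introduction}

A parafermionic observable counts loop configurations containing an open path, with a phase that records how far the path has turned. For special Boltzmann weights its contour sum around every plaquette vanishes. This property, discrete holomorphicity, underlies Smirnov's approach to conformal invariance~\cite{Smirnov} and the determination of the connective constant of the honeycomb lattice~\cite{DCS}.

Ikhlef and Cardy~\cite{IC} noticed that, in several loop models, the special weights are the known solutions of the Yang--Baxter equation~\cite{Nienhuis,WN}. Alam and Batchelor~\cite{AB} later derived that equation from holomorphicity by taking contour sums around the two rhombic tilings of a hexagon. Ikhlef, Weston, Wheeler and Zinn-Justin~\cite{IWWZ} identified the observables of the dense and dilute models with conserved currents of quantum affine algebras, both in the bulk and at diagonal boundaries.

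At a boundary, integrability is expressed by Sklyanin's reflection equation~\cite{Sklyanin}. Its diagonal solutions for the dilute $O(n)$ model~\cite{BY} were recovered by Ikhlef~\cite{Ikhlef} from a boundary condition on the observable. Non-diagonal solutions, in which loops can attach to the boundary, were found by Dubail, Jacobsen and Saleur~\cite{DJS}. De Gier, Lee and Rasmussen~\cite{GLR} extended the observable to such boundaries, in both the dilute $O(n)$ and the $C_2^{(1)}$ model, and showed that its boundary conditions select integrable weights. Their last step is a direct verification, reported but not printed, of five non-linear functional equations for the first model and six for the second.

Our purpose is to prove the result of~\cite{GLR} without that verification. The observable, the boundary conditions and the weights are theirs, but we assume none of their conclusions, nor the Yang--Baxter equation. We first observe that a visit to the boundary acts on the weight of the open path by a real-linear map. This replaces the lists of configurations in~\cite{GLR} by one bulk formula and one boundary formula. We then split the reflection equation in two. One part is a $2\times2$ matrix identity which restates the boundary condition, and holomorphicity carries it over to the other part.

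Several ingredients are borrowed. Comparing two tilings is the idea of~\cite{AB}, although here we need not expand the resulting sums. The principle that a linear relation obeyed by both sides of the reflection equation can force them to agree appears in the work of Delius and MacKay~\cite{DM}, where it rests on an irreducibility hypothesis. Treating vacancies as a second colour goes back to Grimm and Pearce~\cite{GP}, and rank-one boundary operators are familiar from spin-chain representations of the blob algebra~\cite{MS,Doikou}.

Section~\ref{sec:models} defines the models and states the result. Holomorphicity in the bulk is proved in Section~\ref{sec:bulk}, the boundary weights are found in Section~\ref{sec:boundary}, and the reflection equation is derived in Section~\ref{sec:RE}. We conclude in Section~\ref{sec:concl}. Appendix~\ref{app} compares our conventions with those of~\cite{GLR} and notes three misprints there.

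\section{The dilute \boldmath{$O(n)$} and \boldmath{$C_2^{(1)}$} loop models}
\label{sec:models}

\subsection{Description of the models}

The domain lies to the left of a vertical wall. It is tiled by rhombi with unit edges, and by isosceles triangles with two unit edges and their base on the wall. Curves cross edges perpendicularly at their midpoints and have one of two colours, $a$ and $b$. In the $C_2^{(1)}$ model both are \emph{loop colours}. In the dilute model only $a$ is a loop colour, and an ``arc of colour $b$'' means a pair of empty edges. We fix a real parameter $\lambda$ and use the constants
\[
\begin{array}{l|cccc}
 &\kappa&\varepsilon&s_a&s_b\\ \hline
\text{dilute }O(n)&3\lambda&+1&1+3\lambda/\pi&0\\
C_2^{(1)}&6\lambda&-1&\frac12+3\lambda/\pi&\frac12+3\lambda/\pi
\end{array}
\]
All that we need about the spins $s_a$ and $s_b$ in the bulk is
\begin{equation}
s_a+s_b=1+\kappa/\pi,\qquad \e^{-2\pi\ii s_a}=\varepsilon\,\e^{-6\ii\lambda}.
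\label{spins}
\end{equation}

A rhombus of angle $\alpha$ has spectral parameter $x=\kappa\alpha/\pi$ and contains two arcs. If they cut off the two corners of angle $\alpha$, the weight is $u_1$ for arcs of different colours and $w_1$ for arcs of the same loop colour. For the other two corners the weights are $u_2$ and $w_2$. Two arcs of different colours may also cross, with weight $v$, and the empty rhombus of the dilute model has weight $t$. The weights are~\cite{Nienhuis,WN}
\begin{equation}
\begin{aligned}
u_1&=\sin2\lambda\,\sin(\kappa-x),& w_1&=\sin(2\lambda-x)\sin(\kappa-x),& v&=\varepsilon\sin x\,\sin(\kappa-x),\\
u_2&=\sin2\lambda\,\sin x,& w_2&=\sin(2\lambda-\kappa+x)\sin x,& t&=v+\sin2\lambda\,\sin\kappa .
\end{aligned}
\label{bulkweights}
\end{equation}
The substitution $x\to\kappa-x$ exchanges the indices $1$ and $2$, so either angle of a rhombus may be called $\alpha$.

A triangle of apex angle $2\alpha$ also has spectral parameter $x=\kappa\alpha/\pi$. It contains one arc, joining its unit edges. An arc of a loop colour may be attached to the wall, which we record by a \emph{blob} on the arc. Writing $\mu$ for a blob, we collect the real boundary weights of each colour in a polynomial:
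\begin{equation}
\begin{array}{lll}
\text{dilute }O(n):\quad& k_a(\mu)=\beta_2+\beta_3\mu,\quad& k_b=\beta_1,\\[1mm]
C_2^{(1)}:& k_a(\mu)=\beta_1+\beta_3\mu,& k_b(\mu)=\beta_2+\beta_4\mu .
\end{array}
\end{equation}
A closed loop with $\ell$ blobs has weight $L_\ell$, where $L_0=n=-2\cos4\lambda$ and $L_\ell=n_1n_2^{\ell-1}$ for $\ell\geq1$. The fugacities $n_1,n_2$ and two further constants $n_3,q$ are expressed through real parameters $r$ and $\lambda_1$. With $\theta=4\lambda+4\lambda_1$,
\begin{equation}
n_1=-r\sin4\lambda_1,\quad n_2=r\sin\theta,\quad n_3=-r\sin4\lambda,\quad
q=r\sin2\lambda_1\,\e^{\ii(4\lambda+2\lambda_1)}.
\label{param}
\end{equation}
We call the parameters \emph{generic} if $q$ is not real and $n_1n_2n_3(nn_2-n_1)\neq0$. This holds on a dense open set.

\subsection{Parafermionic observable}

A defect consists of one open strand of each loop colour, running from $-\infty$ to a mid-edge $z$. Thus the colour changes at $z$. The winding $W_c$ of the strand of colour $c$ is its direction at $z$, followed continuously from the value $0$ at $-\infty$.

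Each strand also carries a factor $m_c$, which we call its \emph{memory}. It equals $1$ if the strand has no blobs. Otherwise, each blob is passed either upwards or downwards. The memory then has a factor $n_2$ for each two consecutive blobs passed in the same direction, and a factor $n_3$ for each two passed in opposite directions. It has a final factor $q$ or $\bar q$ according as the last blob is passed upwards or downwards. In the dilute model we put $m_b=1$. The observable of~\cite{GLR} is
\begin{equation}
F(z)=\sum_{\gamma:\,-\infty\to z}P(\gamma)\,m_am_b\,\e^{-\ii(s_aW_a+s_bW_b)},
\end{equation}
where $P(\gamma)$ is the product of the weights of the plaquettes and closed loops.

Let $\Delta z$ be an edge of a plaquette, oriented anticlockwise. The bulk and boundary conditions are
\begin{equation}
\sum_{\text{rhombus}}F(z)\Delta z=0,\qquad\qquad
\re\Big(\eta\sum_{\text{triangle}}F(z)\Delta z\Big)=0,
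\label{DH}
\end{equation}
where the second sum runs over the two unit edges. We fix $\eta=1$ or $\eta=\ii$, so that either the real or the imaginary part is required to vanish. As in~\cite{IC,GLR}, the conditions are imposed separately for every configuration outside the plaquette.

\medskip\noindent
\textbf{Theorem} (de Gier, Lee and Rasmussen)\textbf{.} \emph{In both models, and for both values of $\eta$:}
\begin{enumerate}
\item[(i)] \emph{The observable satisfies the bulk condition in \eqref{DH}.}
\item[(ii)] \emph{The weights \eqref{solO}, respectively \eqref{solC}, satisfy the boundary condition in \eqref{DH}. For generic parameters and generic $x$ they are its only solution, up to a common factor.}
\item[(iii)] \emph{These weights satisfy the reflection equation \eqref{RE}, for all values of the parameters.}
\end{enumerate}
\emph{The same holds for diagonal boundaries, on which blobs are forbidden, with the weights \eqref{diag}.}

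\medskip
We shall use one fact of plane topology. A simple loop, traversed anticlockwise, turns through $2\pi$ and has the wall on its right, so it passes all its blobs upwards. In particular, the turning of a simple curve between two boundary points of a convex region is determined by its ends.

\section{Discrete holomorphicity with a boundary}
\label{sec:bulk}

\subsection{Blobs as linear maps}

Define two real-linear maps of $\mathbb C$ by
\begin{equation}
B_+m=r\,\e^{\ii(4\lambda+2\lambda_1)}\im(\e^{2\ii\lambda_1}m),\qquad
B_-m=\overline{B_+\bar m}.
\end{equation}
By \eqref{param} we have $B_+1=q$, $B_+q=n_2q$ and $B_+\bar q=n_3q$. These rules and their conjugates are the definition of the memory. So \emph{passing a blob upwards applies $B_+$ to the memory, and passing it downwards applies $B_-$}. From now on a strand may start with any complex memory.

The map $B_+$ has the eigenvectors
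\begin{equation}
\e^{-2\ii\lambda_1}\quad(\text{eigenvalue }0),\qquad
\e^{\ii(4\lambda+2\lambda_1)}\quad(\text{eigenvalue }n_2),
\label{eigen}
\end{equation}
and $B_-$ has their conjugates. For $n_2\neq0$ they form a basis of $\mathbb C$ over $\mathbb R$. Moreover $B_\pm^2=n_2B_\pm$, and
\[
\e^{-4\ii\lambda}B_+m+\e^{4\ii\lambda}B_-m
=\frac{r}{2\ii}\big(\e^{4\ii\lambda_1}m-\bar m+\bar m-\e^{-4\ii\lambda_1}m\big)=-n_1m .
\]
Together with $n=-2\cos4\lambda$, this gives
\begin{equation}
L_\ell+\e^{-4\ii\lambda}B_+^\ell+\e^{4\ii\lambda}B_-^\ell=0\qquad\text{for all }\ell\geq0 .
\label{trace}
\end{equation}

\subsection{Bulk configurations}

Fix the configuration outside a rhombus. Each strand of the defect arrives at one edge, and the other edges are empty or joined by an exterior arc. Seen from outside, therefore, three edges have one colour and the fourth has the other. Call the fourth edge $*$ and number the rest $1,2,3$ anticlockwise from it, with the angle $\alpha$ between $*$ and $1$. After a rotation, the inward normals have directions
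\[
\phi_*=0,\qquad \phi_1=\pi-\alpha,\qquad \phi_2=\pi,\qquad \phi_3=2\pi-\alpha ,
\]
and $\Delta z_j=-\ii\e^{\ii\phi_j}$. An arc crossing the rhombus from edge $j$ to a later edge $k$ turns through $\phi_k-\phi_j-\pi$. We drop factors common to all terms, and use the identity
\begin{equation}
\e^{\ii X}\sin Y-\e^{\ii Y}\sin X=\sin(Y-X).
\label{sine}
\end{equation}

If the edges $1,2,3$ are empty, the defect ends at $*$, or crosses to edge $j$ and ends with winding $\phi_j-\pi$. The contour sum is $t-\e^{\ii x}u_1-v-\e^{-\ii(\kappa-x)}u_2$, which vanishes by \eqref{sine} with $X=x$ and $Y=x-\kappa$.

Otherwise they have a loop colour, which we may take to be $a$. Inside the rhombus two of them are joined, and the strand entering at the third runs to $z$. Let $Z_j$ be the contribution of this last piece, with the plaquette weight and $\Delta z$, when it enters at edge $j$ with winding $\phi_j$. Either $z$ lies on edge $j$, and $(W_a,W_b)=(\phi_j,\phi_j-\pi)$, or $j\neq2$ and $z$ lies on $*$, and $(W_a,W_b)=(\pi,0)$. By \eqref{spins} the two phases are in the ratio $\e^{\ii\kappa(1-\phi_j/\pi)}:-1$. Hence
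\begin{equation}
\begin{aligned}
(Z_1,Z_2,Z_3)&=\big(\e^{\ii x}u_1-w_1,\ v,\ \e^{-\ii(\kappa-x)}u_2-w_2\big)\\
&=\sin x\,\sin(\kappa-x)\,\big(\e^{2\ii\lambda},\ \varepsilon,\ \e^{-2\ii\lambda}\big),
\end{aligned}
\end{equation}
by \eqref{sine} with $Y=2\lambda$. Continue the numbering of the three edges cyclically, with $\phi_{j+3}=\phi_j+2\pi$. Then $Z_{j+3}=\varepsilon\e^{-6\ii\lambda}Z_j$ by \eqref{spins}, so that $Z_{j+1}=\varepsilon\e^{-2\ii\lambda}Z_j$ for every integer $j$.

Suppose the strand of colour $a$ first arrives with winding $\phi_j$ and memory $m$, and the exterior arc has $\ell$ blobs. This arc, closed up inside the rhombus, cannot enclose the incoming strand. It therefore runs anticlockwise from edge $j+1$ to edge $j+2$, and turns through $\phi_{j+2}-\phi_{j+1}+\pi$. The arc may be closed into a loop. Alternatively the strand follows it anticlockwise and returns with winding $\phi_{j+2}$, or follows it clockwise and returns with winding $\phi_{j+1}-2\pi=\phi_{j-2}$. The contour sum is thus
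\begin{equation}
Z_jL_\ell m+Z_{j+2}B_+^\ell m+Z_{j-2}B_-^\ell m
=Z_j\big(L_\ell+\e^{-4\ii\lambda}B_+^\ell+\e^{4\ii\lambda}B_-^\ell\big)m=0 .
\label{bulksum}
\end{equation}
This proves (i).

The computation also explains the parametrisation \eqref{param}. If $n_1,n_2,n_3$ are arbitrary real numbers and $q=\rho\,\e^{\ii(4\lambda+2\lambda_1)}\neq0$, the cases $\ell=1$ and $m=1,q$ require
\begin{equation}
n_1=-2\rho\cos2\lambda_1,\qquad n_1+n_2\e^{-4\ii\lambda}+n_3\e^{-\ii\theta}=0 .
\label{triangle}
\end{equation}
The generic solution is \eqref{param}, and taking moduli gives $n_3^2=n_1^2+n_2^2-nn_1n_2$.

\section{Discrete holomorphicity at the boundary}
\label{sec:boundary}

\subsection{Boundary configurations}

The lower and upper edges of a triangle have $\Delta z=\e^{-\ii\alpha}$ and $\Delta z=-\e^{\ii\alpha}$. Let colour $c$ arrive at the lower edge with memory $m$, and the other colour $c'$ at the upper edge with memory $m'$. Each strand could be continued to the wall, so their windings on arrival are $\frac\pi2-\alpha$ and $\alpha-\frac\pi2$. Either the upper strand crosses the triangle and turns through $-2\alpha$, or the lower one crosses it and turns through $2\alpha$. Up to a real factor, the contour sum is
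\begin{equation}
E=\e^{-\ii\pi(s_c-s_{c'})/2}\Big(\e^{\ii x}\,m\cdot k_{c'}(B_-)m'-\e^{-\ii x}\,m'\cdot k_c(B_+)m\Big).
\label{E}
\end{equation}
Exchanging the two strands and conjugating their memories turns $E$ into $-\bar E$, so we may take $c=a$.

Assume that the parameters are generic. For loop colours, the memories $m\in\{1,q\}$ and $m'\in\{1,\bar q\}$ occur in all combinations, and each pair spans $\mathbb C$ over $\mathbb R$. Since $E$ is real-bilinear, the boundary condition holds for all exterior configurations exactly when it holds for all complex memories. It is then equivalent to impose it on the eigenvectors \eqref{eigen} of $B_+$ and their conjugates. Let $\mu,\mu'\in\{0,n_2\}$ be the eigenvalues of $m$ and $m'$. In the dilute model we simply have $m'=1$ and $\mu'=0$. The condition becomes
\begin{equation}
\re\big(\eta\,\omega\,G(x)\big)=0,\qquad G(x)=\e^{\ii x}k_b(\mu')-\e^{-\ii x}k_a(\mu),
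\label{line}
\end{equation}
where $\omega=\e^{-\ii\pi(s_a-s_b)/2}mm'$ is a phase independent of $x$. Thus $G(x)$ stays on a fixed line through the origin, and
\begin{equation}
\im\big(\overline{G(x)}\,G(y)\big)=0\qquad\text{for all }x,y .
\label{collinear}
\end{equation}

\subsection{Integrable weights}

The vanishing of the real or imaginary part of $\e^{-\ii\chi}G(x)$ reads
\begin{equation}
f(\chi-x)\,k_b(\mu')=f(\chi+x)\,k_a(\mu),
\label{ratio}
\end{equation}
with $f=\cos$ or $f=\sin$ respectively.

In the dilute model $\omega=-\ii\e^{-\ii\chi}$, so $f=\sin$ for $\eta=1$ and $f=\cos$ for $\eta=\ii$. The values of $\chi$ are $\chi_0=\frac32\lambda+2\lambda_1$ for $\mu=0$ and $\chi_1=-\frac52\lambda-2\lambda_1$ for $\mu=n_2$. The two equations \eqref{ratio} give
\[
\beta_1:\beta_2:(\beta_2+n_2\beta_3)
=f(\chi_0+x)f(\chi_1+x):f(\chi_0-x)f(\chi_1+x):f(\chi_0+x)f(\chi_1-x).
\]
Multiply the right-hand side by $-2n_3$, and use $\chi_0+\chi_1=-\lambda$, $\chi_0-\chi_1=\theta$ and $n_3\sin\theta=-n_2\sin4\lambda$. With the upper signs for $\eta=1$, the result is
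\begin{equation}
\begin{aligned}
\beta_1&=n_3[\pm\cos(2x-\lambda)-\cos\theta]=n_1+n_2\cos4\lambda\pm n_3\cos(2x-\lambda),\\
\beta_2&=n_3[\pm\cos\lambda-\cos(2x-\theta)]=n_1\cos2x+n_2\cos(2x-4\lambda)\pm n_3\cos\lambda,\\
\beta_3&=-2\sin4\lambda\,\sin2x ,
\end{aligned}
\label{solO}
\end{equation}
where the second forms come from \eqref{triangle}.

In the $C_2^{(1)}$ model $\omega=\e^{-\ii\chi}$, so $f=\cos$ for $\eta=1$ and $f=\sin$ for $\eta=\ii$. If $\mu=\mu'$ then $\chi=0$, and \eqref{ratio} gives $k_b=k_a$ or $k_b=-k_a$ respectively. The other two cases have $\chi=\pm\theta$, and both then reduce to
\[
\beta_1:(\beta_1+n_2\beta_3)=f(x-\theta):f(x+\theta).
\]
Since $n_1\sin\theta=-n_2\sin4\lambda_1$, we obtain
\begin{equation}
\begin{array}{lll}
\eta=1:\quad&\beta_1=\beta_2=n_1\cos(x-\theta),\quad&\beta_3=\beta_4=2\sin4\lambda_1\sin x,\\[1mm]
\eta=\ii:&\beta_1=-\beta_2=n_1\sin(x-\theta),&\beta_3=-\beta_4=-2\sin4\lambda_1\cos x .
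\end{array}
\label{solC}
\end{equation}
By continuity, \eqref{solO} and \eqref{solC} satisfy the boundary condition for non-generic parameters too. This proves (ii).

For a diagonal boundary only $m=m'=1$ occurs. There is then a single equation \eqref{ratio}, with $\chi=\frac32\lambda$ or $\chi=0$, and its solution is
\begin{equation}
\text{dilute }O(n):\ \ \beta_1=f(\tfrac32\lambda+x),\ \ \beta_2=f(\tfrac32\lambda-x);
\qquad C_2^{(1)}:\ \ \beta_1=\pm\beta_2=1 .
\label{diag}
\end{equation}

\section{Reflection equations}
\label{sec:RE}

Consider diagrams with two lower and two upper coloured terminals, joined in pairs by arcs, with the wall on the right. Arcs of the same loop colour do not cross, and those that can reach the wall may carry a blob. Diagrams are multiplied by stacking, the product being zero unless the colours match. Closed loops are replaced by their weights, and repeated blobs are reduced by $\mu^2=n_2\mu$.

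Let $R(x)$ be the weighted sum of the bulk plaquettes, with the angle $\alpha$ at the left and right corners. Let $K(x)$ be the weighted sum of the boundary plaquettes, acting on the terminals nearer the wall. The reflection equation is
\begin{equation}
K(x)R(x+y)K(y)R(y-x)=R(y-x)K(y)R(x+y)K(x),
\label{RE}
\end{equation}
with products read from the bottom up. Call the left-hand side $T$. The right-hand side is its mirror image $T^*$ in a horizontal line, and we must show that $D=T-T^*$ vanishes. The coefficients of $D$ are analytic in $x,y,\lambda,\lambda_1,r$. It therefore suffices to treat generic parameters and a dense subset of an open set of pairs $(x,y)$.

There are three kinds of diagram. Those with two through-strands of the same loop colour are their own mirror images, so they do not occur in $D$. \emph{Mixed} diagrams have one through-strand of each colour. The remaining diagrams consist of a \emph{cap} joining the lower terminals and a \emph{cup} joining the upper ones. In the dilute model, a pair of empty terminals counts as a cap or cup of colour $b$.

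\subsection{Mixed diagrams}

A mixed diagram is specified by the colours next to the wall at the bottom and at the top, together with its blobs. These diagrams thus multiply as $2\times2$ matrices whose entries are polynomials in the blobs $\mu,\mu'$ of the two strands, and the mirror image is the transpose. In this notation, showing the dependence of $k_a(\mu)$ and $k_b(\mu')$ on the spectral parameter only,
\[
K(x)=\begin{pmatrix}k_a(x)&0\\0&k_b(x)\end{pmatrix},\qquad
R(x)=\sin(\kappa-x)\begin{pmatrix}\sin2\lambda&\varepsilon\sin x\\ \varepsilon\sin x&\sin2\lambda\end{pmatrix}.
\]
Multiplying out, we find that $T_{21}-T_{12}$ is a scalar multiple of
\begin{equation}
\sin(x+y)\big[k_b(x)k_a(y)-k_a(x)k_b(y)\big]+\sin(y-x)\big[k_b(x)k_b(y)-k_a(x)k_a(y)\big].
\end{equation}
At $\mu,\mu'\in\{0,n_2\}$ this expression equals $\im\big(\overline{G(x)}G(y)\big)$, which is zero by \eqref{collinear}. Since $n_2\neq0$, these values determine a polynomial modulo $\mu^2=n_2\mu$ and $\mu'^2=n_2\mu'$. So $D$ contains no mixed diagrams.

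\subsection{Caps and cups}

Take $0<\alpha<\alpha'<\frac\pi2$, and put $x=\kappa\alpha/\pi$ and $y=\kappa\alpha'/\pi$. The two sides of \eqref{RE} are the sums over the fillings of the two tilings of the half-octagon $H$ in Fig.~\ref{fig:H}. The lower edges of $H$ are a \emph{near} edge $\e^{-\ii\alpha}$, which touches the wall, and a \emph{far} edge $\e^{-\ii\alpha'}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8]
\foreach \s/\X in {1/0,-1/2.8}{
\begin{scope}[xshift=\X cm,yscale=\s]
\draw[thick] (0,-1.289)--(-0.906,-0.866)--(-1.406,0)--(-0.906,0.866)--(0,1.289);
\draw[line width=2pt] (0,-1.45)--(0,1.45);
\draw (-0.906,-0.866)--(0,-0.443)--(-0.5,0.423)--(-1.406,0);
\draw (-0.5,0.423)--(0,1.289);
\node at (-0.28,-0.866) {$x$};
\node at (-0.70,-0.22) {$x+y$};
\node at (-0.18,0.423) {$y$};
\node at (-0.71,0.645) {\scriptsize $y-x$};
\end{scope}}
\node at (-0.62,-1.24) {\small near};
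\node at (-1.38,-0.52) {\small far};
\end{tikzpicture}
\caption{The tilings of $H$ which give $T$ (left) and $T^*$ (right). Each plaquette is labelled by its spectral parameter.}
\label{fig:H}
\end{figure}

Fix the following configuration outside $H$. Colour $c$ comes from $-\infty$ to the near edge, with winding $\frac\pi2-\alpha$ and memory $m$. The other colour $c'$ comes to the far edge, with winding $\frac\pi2-\alpha'$ and memory $m'$. The upper edges are joined by a cap $C$ of either colour, with or without a blob. Define $F$ by summing over the fillings of one tiling, and add the relations \eqref{DH} for its four plaquettes. Interior edges cancel, which leaves
\begin{equation}
\re\Big(\eta\sum_{\partial H}F(z)\Delta z\Big)=0,
\label{contour}
\end{equation}
the sum being over the four unit edges of $H$.

When $z\in\partial H$ there is no change of colour inside $H$, so the filling is a term of $T$ or $T^*$. Each of its arcs can be closed up outside $H$. Hence the ends of the arc determine both its turning and the common direction in which it passes its blobs. As $B_\pm^2=n_2B_\pm$, the contribution of the filling depends only on its reduced diagram and its coefficient. The left-hand side of \eqref{contour} is therefore one and the same linear function of $T$ and of $T^*$, and \emph{this function vanishes on $D$}.

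If $z$ is on an upper edge, the filling is mixed, so these terms contribute nothing for $D$. If $z$ is on a lower edge, the filling and $C$ together form a single cap on the lower edges. Write
\[
DC=g_a(\mu)\,\cap_a+\,g_b(\mu')\,\cap_b ,
\]
where $\cap_a,\cap_b$ are the plain caps and $g_a,g_b$ are real polynomials of degree at most one in their blobs. In the dilute model $g_b$ is a constant.

The cap of colour $c$ leads the near strand anticlockwise to the far edge and changes its memory to $g_c(B_+)m$. The windings at $z$ are $\frac{3\pi}2-\alpha'$ and $\frac\pi2-\alpha'$, and $\Delta z=\e^{-\ii\alpha'}$. By \eqref{spins}, the resulting phase is $\e^{\ii y}$ times a constant. Likewise, the cap of colour $c'$ leads the far strand clockwise to the near edge, with memory $g_{c'}(B_-)m'$ and phase $\e^{\ii x}$ times a constant.

Now fix eigenvalues $\mu$ for colour $a$ and $\mu'$ for colour $b$. Take $m$ and $m'$ to be the corresponding unit eigenvectors of $B_+$ and $B_-$. The choices $c=a$ and $c=b$ give
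\begin{equation}
\begin{aligned}
g_a(\mu)\cos(y+\delta_1)+g_b(\mu')\cos(x+\delta_2)&=0,\\
g_a(\mu)\cos(x+\delta_3)+g_b(\mu')\cos(y+\delta_4)&=0,
\end{aligned}
\end{equation}
with real constants $\delta_i$ independent of $x$ and $y$. Whatever their values, the determinant of this system is a non-constant analytic function of $y$. Hence, on a dense open subset of the admissible pairs $(x,y)$, the polynomials $g_a$ and $g_b$ vanish at all the eigenvalues. That is, $DC=0$ for every cap $C$.

Finally, $D$ is a linear combination of diagrams made of a cap and a cup, and multiplication by $C$ closes the cup. The pairing of cups with caps is block diagonal in the colour. The block is $(1)$ for empty terminals, and for a loop colour it is
\[
\begin{pmatrix}n&n_1\\ n_1&n_1n_2\end{pmatrix},\qquad\text{with determinant }n_1(nn_2-n_1)\neq0 .
\]
So $D=0$, which proves (iii). For a diagonal boundary the same proof applies with all blobs omitted, $m=m'=1$ and $n\neq0$, and continuity covers $n=0$. \hfill$\square$

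\section{Conclusion}
\label{sec:concl}

In both loop models the reflection equation is a consequence of the two linear conditions \eqref{DH}. On mixed diagrams it reduces to the collinearity \eqref{collinear}. Since the defect changes colour at its tip, a contour sum ties all other diagrams to the mixed ones. The explicit boundary weights serve only to show that the linear conditions have a solution, analytic in the parameters. The argument makes no distinction between $\eta=1$ and $\eta=\ii$, which explains why the two choices are equally integrable.

An appendix of~\cite{GLR} gives a further solution for an enlarged dilute model, with boundary plaquettes containing a single loop end. That solution is not obtained there from an observable, and we have not treated it.

\appendix
\section{Conventions}
\label{app}

The constants $q_1$ and $\rho$ of~\cite{GLR} are our $q$ and $r\sin2\lambda_1$. The factors $n_2$ and $n_3$ along the defect are placed there in the Boltzmann weight, and here in the memory. The two strands of the $C_2^{(1)}$ defect start there in the directions $\pm\frac\pi2$, which does not affect $W_a+W_b$. The boundary contour sums listed there are instances of \eqref{E} with $m,m'\in\{1,q,\bar q\}$.

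Three formulas for the $C_2^{(1)}$ model are misprinted in the preprint version of~\cite{GLR} that we have used.
\begin{itemize}
\item The weight $w_1$ has the wrong sign relative to the other bulk weights. Our weights \eqref{bulkweights} agree with those of~\cite{IC} up to an overall sign.
\item The spin is printed as $\frac32\lambda-\frac12$. The bulk equations given there, with $x=\alpha(2s-1)$, hold for $s=\frac12+3\lambda/\pi$.
\item The argument of $\beta_1$ is printed as $x-4\lambda+4\lambda_1$. The linear equations given there yield $x-4\lambda-4\lambda_1$, as in \eqref{solC}.
\end{itemize}

\end{document}
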